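\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\Zp}{{\bf Z}_p}
\newcommand{\Qp}{{\bf Q}_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\R}{{\mathcal R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mlt}{Mlt}

\title{Dimension filtrations and $p$-adic Lie loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated pro-$p$ loop is $p$-adic analytic exactly
when its integral dimension filtration descends exponentially faster than its
dimension filtration modulo $p$. Polynomial rates of descent characterize the
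loops of class $C^r$, for every real $r\geq 1$. This extends Lazard's solution
of the $p$-adic version of Hilbert's fifth problem from groups to all loops.
We also recover the smooth functions on such a loop from the powers of its
augmentation ideal.
\end{abstract}

\maketitle

\section{Introduction.}

Let $G$ be a finitely generated pro-$p$ group and let
\[G=M_1\supseteq M_2\supseteq M_3\supseteq\ldots\]
be its dimension series over $\Fp$. By a theorem of Lazard \cite{Lazard}, $G$
is a $p$-adic Lie group if and only if $M_n=M_{n+1}$ for some $n$. An
equivalent condition, due to Lubotzky and Mann \cite{LM}, is that $G$ have
finite rank. These results solve Hilbert's fifth problem for $p$-adic groups;
see \cite{DDMS} for an exposition.

In this paper we solve the same problem for loops, with no identity imposed
on the multiplication. Neither of the two classical criteria survives: a loop
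may satisfy both and have no differentiable structure. Moreover,
differentiability no longer implies analyticity, so there is a separate
question for each degree of smoothness.

One invariant answers all these questions. Let $f(n)$ be the depth at which
the $n$th dimension subloop over $\Z$ lies in the dimension series over $\Fp$.
We show that a finitely generated pro-$p$ loop is of class $C^r$, where
$r\geq 1$, if and only if $f(n)/n^r\to\infty$. It is analytic if and only if
$f$ grows at least exponentially. The smooth structure is unique, continuous
homomorphisms are smooth, and closed subloops are again Lie loops. Every
degree of smoothness occurs. For Moufang loops the scale collapses, and we
obtain criteria of the classical kind.

The dimension filtration on loops was introduced by Mostovoy and
P\'erez-Izquierdo \cite{MP}. They proved that over a field of characteristic
zero it gives rise to a Sabinin algebra, and Mostovoy \cite{Mos} then
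determined its terms over such fields. Profinite loops are discussed in
\cite{HP}, and Caserta \cite{Cas1,Cas2} has constructed $p$-adic analytic
loops from homogeneous spaces. We know of no earlier algebraic
characterization of $p$-adic Lie loops. For real Lie loops see \cite{HS}; the
smoothness of their continuous homomorphisms is the subject of \cite{BK}.

We borrow two ideas. From \cite{MP} comes the principle that a change of
brackets in the loop ring is accounted for by operations on the loop itself.
From Lazard comes the use of a filtration on the completed ring in which
ordered monomials form a basis. Lazard gives $p$ a fixed weight, which suits
the analytic case. To detect finite smoothness we let multiplication by $p$
act on the weights by a more general function.

\section{Dimension subloops of pro-$p$ loops.}

Let $L$ be a loop. We write $\lambda_x$ and $\rho_x$ for the left and right
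translations by $x$, and $\Mlt L$ for the group they generate. Powers are
defined by $x^e=\lambda_x^e(1)$, and $\pi$ denotes the map $x\mapsto x^p$. We
put $\N=\{0,1,2,\ldots\}$.

Given a commutative unital ring $\R$, let $I$ be the augmentation ideal of
$\R L$. Its power $I^n$ is spanned by the products of $n$ elements of the form
$x-1$, bracketed in any way, and $I^0=\R L$. Each $I^n$ is an ideal invariant
under $\Mlt L$ \cite[Lemma 1]{MP}. Hence the relation $x-y\in I^n$ is a
congruence on $L$. The class of $1$ is the {\em dimension subloop}
$D_n(L,\R)$. Unless we say otherwise, $I$ refers to $\R=\Z$.

\begin{defn}
A {\em pro-$p$ loop} is an inverse limit of finite loops $Q$ such that
$\Mlt Q$ is a $p$-group.
\end{defn}

Finite quotients of a pro-$p$ loop are taken by open normal subloops, and
generation is understood topologically. The loop has {\em finite rank} if its
closed subloops have a bounded number of generators.

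If $Q$ is a finite quotient and $\R=\Z/p^k$, the augmentation ideal of $\R Q$
is nilpotent. Indeed, a product of $2^j$ factors is obtained from one of them
by at least $j$ successive multiplications. Each multiplication acts as an
element of the augmentation ideal of $\R[\Mlt Q]$, and that ideal is
nilpotent.

For a pro-$p$ loop $L$ put $D_n=D_n(L,\Z)$. Let $M_n$ consist of the elements
whose image in every finite quotient $Q$ lies in $D_n(Q,\Fp)$. The $M_n$ are
closed normal subloops with trivial intersection, and $D_n\subseteq M_n$.
Proposition~\ref{jennings} below shows that $M_n$ is the closure of
$D_n(L,\Fp)$. Since $\lambda_x^{p^k}-1=(\lambda_x-1)^{p^k}$ in characteristic
$p$, we have
\begin{equation}\label{power}
\lambda_x^e(z)\equiv z \bmod M_{p^kn}\qquad
\text{for } x\in M_n,\ z\in L,\ p^k\mid e.
\end{equation}
If $L$ is finitely generated, the dimension of $\Fp Q/I^n$ is bounded
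independently of $Q$. So is the index of $D_n(Q,\Fp)$, and therefore $M_n$ is
open.

\begin{defn}
The {\em dimension function} of $L$ is
\[f(n)=\sup\{m : D_n\subseteq M_m\}.\]
\end{defn}
It is non-decreasing, and $n\leq f(n)\leq\infty$.

\section{The main theorem.}

From now on $r$ is a real number $\geq 1$, or $\infty$, or $\omega$. We say
that a sequence $v(n)$, with values real or $+\infty$, is {\em of class $r$}
if
\begin{itemize}
\item $v(n)-r\log_pn\to\infty$, when $r$ is real;
\item it is of every real class, when $r=\infty$;
\item $\liminf v(n)/n>0$, when $r=\omega$.
\end{itemize}

Let $\ord$ be the $p$-adic valuation. A continuous function on $\Zp^d$ has a
Mahler expansion $\sum a_\alpha\binom{x}{\alpha}$, where $a_\alpha$ is its
finite difference of order $\alpha\in\N^d$ at the origin. The function is of
class $C^r$ if and only if the sequence $\min_{|\alpha|\geq n}\ord a_\alpha$
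is of class $r$. For locally analytic functions ($r=\omega$) this is a theorem
of Amice \cite{Amice}; for the other classes see \cite{Nagel}, and also
\cite{Gl} for integer $r$. Being of class $C^r$ is a local property, is
preserved by composition, and implies strict differentiability. A {\em $C^r$
loop} is a topological loop with the structure of a finite-dimensional $C^r$
manifold over $\Qp$ for which the multiplication and both divisions are of
class $C^r$.

\begin{thm}\label{main}
A pro-$p$ loop admits the structure of a $C^r$ loop if and only if it is
finitely generated and the sequence $\log_pf(n)$ is of class $r$.
\end{thm}

Thus for real $r$ the condition is $f(n)/n^r\to\infty$, and for analyticity it
is $f(n)\geq c^n$ for some $c>1$ and all large $n$. There is also a local
version, in which the loop need not be pro-$p$:

\begin{thm}\label{local}
A topological loop has a $p$-adic chart at $1$ in which its operations are of
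class $C^r$ near $(1,1)$ if and only if it has an open finitely generated
pro-$p$ subloop for which $\log_pf(n)$ is of class $r$.
\end{thm}

The smooth structure can be read off from the loop ring. Extend a function
$\phi:L\to\Qp$ linearly to $\Z L$ and put
\[v_\phi(n)=\inf\{\ord\phi(u): u\in I^n\}.\]

\begin{thm}\label{functions}
A continuous function $\phi$ on a pro-$p$ loop of class $C^r$ is of class
$C^r$ if and only if $v_\phi$ is of class $r$.
\end{thm}

For the group $\Zp^d$ this is the Mahler criterion recalled above.

\begin{cor}\label{cartan}
Continuous homomorphisms between pro-$p$ loops of class $C^r$ are of class
$C^r$. In particular, the structure in Theorem~\ref{main} is unique. A pro-$p$
loop of class $C^r$ has finite rank, and all its closed subloops are $C^r$
loops.
\end{cor}

After three preparatory sections we construct the coordinates in
Section~\ref{s:coord}. The remaining assertions are proved in
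Sections~\ref{s:smooth} and~\ref{s:proof}.

\section{Cubes and absorbing polynomials.}\label{s:cubes}

In this section $L$ is any loop. For groups, the arguments that follow are
standard in the theory of polynomial sequences; see \cite{GT}.

A {\em cube} is a map $c$ from the set of subsets of $[s]=\{1,\ldots,s\}$ to
$L$. For $V\subseteq[s]$ put
\[\partial_Vc=\sum_{S\subseteq V}(-1)^{|V\setminus S|}c(S)\in\Z L.\]
Then $c(S)=\sum_{V\subseteq S}\partial_Vc$, and it follows that
\begin{equation}\label{leibniz}
\partial_V(cc')=\sum_{A\cup B=V}\partial_Ac\cdot\partial_Bc'.
\end{equation}
Fix positive integer weights $n_1,\ldots,n_s$ and write
$n(V)=\sum_{i\in V}n_i$. A cube is {\em adapted} if
$\partial_Vc\in I^{n(V)}$ for all $V$. Constant cubes are adapted. So is, for
$h\in D_{n(V)}$, the cube $h^{[V]}$ that equals $h$ on the sets containing $V$
and $1$ on the other sets.

\begin{lem}\label{adapted}
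The adapted cubes form a loop under the pointwise operations.
\end{lem}

\begin{proof}
For products this follows from \eqref{leibniz}. Suppose that $c$ and $cc'$ are
adapted, and that $\partial_Bc'\in I^{n(B)}$ for all proper subsets $B$ of
$V$. The terms of \eqref{leibniz} with $B=V$ add up to
$c(V)\cdot\partial_Vc'$, and the other terms lie in $I^{n(V)}$. Applying
$\lambda_{c(V)}^{-1}$ we get $\partial_Vc'\in I^{n(V)}$. Right division is
symmetric.
\end{proof}

A {\em polynomial} is a map $L^s\to L$ built from variables and constants by
the three loop operations. It is {\em absorbing} if it equals $1$ whenever one
of its arguments does \cite{AM,SS}. The commutator, the associator and the
associator deviations used in \cite{MP} are examples. For $x\in L^s$, let
$x_S$ be obtained from $x$ by replacing the entries outside $S$ with $1$. A
polynomial $q$ and a point $x$ give a cube $S\mapsto q(x_S)$, whose
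differences we denote by $\partial_Vq(x)$.

If $x_i\in D_{n_i}$, this cube is adapted by Lemma~\ref{adapted}. For an
absorbing $h$ we have $\partial_{[s]}h(x)=h(x)-1$, so that
\begin{equation}\label{absorb}
h(D_{n_1},\ldots,D_{n_s})\subseteq D_{n_1+\ldots+n_s}.
\end{equation}

List the subsets $V_1,V_2,\ldots$ of $[s]$ in order of non-decreasing size.

\begin{lem}\label{factor}
For any polynomials $q$ and $q'$ in $s$ variables we have
\[q=(\ldots((q'h_{V_1})h_{V_2})\ldots)h_{[s]},\]
where $h_V$ is an absorbing polynomial in the variables $x_i$, $i\in V$. If
$q(x_V)=q'(x_V)$ for all $x$, then $h_V=1$.
\end{lem}

\begin{proof}
Put $q_0=q'$ and define
\[h_{V_j}(x)=q_{j-1}(x_{V_j})\backslash q(x_{V_j}),\qquad q_j=q_{j-1}h_{V_j}.\]
Assume that $q_{j-1}(x_S)=q(x_S)$ for all $x$ and all $S$ preceding $V_j$.
These sets include the proper subsets of $V_j$, so $h_{V_j}$ is absorbing.
None of them contains $V_j$, so $q_j(x_S)=q(x_S)$ for $S=V_1,\ldots,V_j$. This
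proves the formula. The last assertion follows by induction on $V$.
\end{proof}

The cube of $h_V$ at $x$ is $h_V(x)^{[V]}$. Hence, if $h_\emptyset=1$,
formula \eqref{leibniz} gives
\begin{equation}\label{cover}
\partial_{[s]}q(x)=\sum_{A,\,\C}\ \partial_Aq'(x)\prod_{V\in\C}(h_V(x)-1).
\end{equation}
The products are bracketed from the left. The sum runs over the sets $A$ and
the families $\C$ of non-empty sets that together cover $[s]$.

\begin{lem}\label{rearrange}
Two products of the elements $x_1-1,\ldots,x_s-1$, taken in any order and with
any brackets, differ by a sum of products with factors $x_i-1$, $i\in A$, and
$h_V(x)-1$, $V\in\C$. Here the $h_V$ are absorbing, $\C$ is a non-empty family
of sets with $|V|\geq 2$, and $A$ together with $\C$ covers $[s]$.
\end{lem}

\begin{proof}
Let $q$ and $q'$ be the corresponding products of the $x_i$. Then
$\partial_Aq'(x)$ is a product of the $x_i-1$ with $i\in A$, and $h_V=1$ for
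$|V|\leq 1$. Now use \eqref{cover}.
\end{proof}

We shall also need a Hall--Petresco formula. For $c:\N^s\to L$ let
$\Delta^\alpha c\in\Z L$ be the finite difference of order $\alpha$ at the
origin. Call $c$ {\em adapted} if $\Delta^\alpha c\in I^{\alpha\cdot n}$ for
all $\alpha$, where $\alpha\cdot n=\sum\alpha_in_i$. Equivalently, for all
disjoint finite sets $X_1,\ldots,X_s$ the cube
\[S\mapsto c(|S\cap X_1|,\ldots,|S\cap X_s|)\]
is adapted, the elements of $X_i$ having weight $n_i$. So the adapted maps
form a loop. If $h\in D_{\alpha\cdot n}$, the map
$e\mapsto h^{\binom{e}{\alpha}}$ is adapted: its cube is the product,
bracketed from the right, of the $h^{[V]}$ with $|V\cap X_i|=\alpha_i$ for all
$i$. In the same way $y^{e_1+e_2}$ is adapted if $n_1=n_2$ and $y\in D_{n_1}$.

\begin{lem}\label{petresco}
List $\N^s$ in order of non-decreasing $|\alpha|$. An adapted map has a unique
expression as a product, bracketed from the left,
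\[c(e)=\prod_\alpha h_\alpha^{\binom{e}{\alpha}},\]
and $h_\alpha\in D_{\alpha\cdot n}$. If $c(e)=1$ whenever some $e_i=0$, then
$h_\alpha=1$ whenever some $\alpha_i=0$.
\end{lem}

\begin{proof}
Let $c'$ be the product of the factors preceding $\alpha$. By induction, $c'$
is adapted and agrees with $c$ at the points preceding $\alpha$. We must take
$h_\alpha=c'(\alpha)\backslash c(\alpha)$, and the new factor is trivial at
the earlier points. Since
\[c(\alpha)-c'(\alpha)=\Delta^\alpha c-\Delta^\alpha c'\in I^{\alpha\cdot n},\]
we have $h_\alpha\in D_{\alpha\cdot n}$. The last assertion follows from the
same recursion.
\end{proof}

\section{The dimension subloops modulo $p$.}\label{s:jennings}

The next statement extends to loops the description of modular dimension
subgroups due to Jennings \cite{Jennings} and Lazard.

\begin{prop}\label{jennings}
In any pro-$p$ loop, $M_m$ is the closed subloop generated by the elements
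$y^{p^k}$ with $y\in D_n$ and $np^k\geq m$.
\end{prop}

\begin{proof}
These elements lie in $M_m$ by \eqref{power}. Fix a finite quotient $Q$; we
must show that their images generate $D_m(Q,\Fp)$. Let $\mathcal A$ be the
graded algebra associated to the powers of the augmentation ideal of $\Fp Q$.
The map $x\mapsto x-1$ identifies $\oplus D_m(Q,\Fp)/D_{m+1}(Q,\Fp)$ with a
graded subspace $W$ of $\mathcal A$. Note that
\[\dim\mathcal A=|Q|=p^{\dim W}.\]

By a {\em letter} we mean the class $u$ of $y-1$ in degree $n$, where
$y\in D_n$. Let $u^{[k]}$ be the product of $p^k$ copies of $u$, bracketed
from the right. This is the class of $y^{p^k}-1$ in degree $np^k$, so it lies
in $W$. It is enough to prove that the $u^{[k]}$ span $W$. Choose a basis
$\mathcal B$ of their span by selecting first among the $u^{[0]}$, then among
the $u^{[1]}$, and so on.

Let $E_s\subseteq\mathcal A$ be spanned by the products of at most $s$
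letters, and put $E=\oplus E_s/E_{s-1}$. The letters generate $\mathcal A$, so
$\dim E=|Q|$. We claim that $E$ is commutative and associative. Apply
Lemma~\ref{rearrange} to a product of $s$ letters. By \eqref{absorb}, a
correction term vanishes in $\mathcal A$ unless $A$ and the members of $\C$
are pairwise disjoint. In that case it is a product of fewer than $s$ letters,
which proves the claim.

Regard each $u^{[k]}$ as an element of $E$ of degree $p^k$. There it equals
$u^{p^k}$, and by the choice of $\mathcal B$ it is a linear combination of the
elements of $\mathcal B$ selected at the $k$th step. Thus $\mathcal B$
generates $E$, and the $p$th power of an element of $\mathcal B$ is a linear
combination of elements of $\mathcal B$. So $E$ is spanned by the monomials in
$\mathcal B$ with all exponents less than $p$. This gives
$p^{\dim W}\leq p^{|\mathcal B|}$, and $\mathcal B$ spans $W$.
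\end{proof}

\section{Gauges.}

\begin{defn}
A {\em gauge} is a sequence of integers $w_0=0,\ w_1=1,\ w_2,\ldots$ with
non-decreasing differences and with $w_k\leq p^k$. For $s\in\N$ we put
\[\kappa(s)=\min\{k : w_k>s\}.\]
\end{defn}
Note that $\kappa(s)\geq\kappa(1)=2$ for $s\geq 1$. The following inequality
will be used twice: to pass to a small subloop, and to pass to a small chart.
We write $t^+=\max(t,0)$.

\begin{lem}\label{gauge}
Let $v$ be a non-decreasing sequence of class $r$ with values in
$\N\cup\{\infty\}$. There is a gauge such that $\kappa$ is of class $r$,
$\kappa(s)\leq v(s)$ for large $s$, and, for every sufficiently large $m$,
\begin{equation}\label{scale}
v(t_1+\ldots+t_s)+\sum_{i=1}^s(m-\log_pt_i)^+\geq m+\kappa(s)
\end{equation}
for all $s\geq 2$ and all positive integers $t_1,\ldots,t_s$.
\end{lem}

\begin{proof}
Put
\[u(s)=\inf_{t\geq s}\big(v(t)-\log_p(t/s)\big)\leq v(s).\]
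This sequence is of class $r$; for real $r$ we use here that $r\geq 1$. Let
$n_k$ be the largest $s$ with $u(s)<k+1$, or $1$ if there is none. The $n_k$
do not decrease. We have $n_k=o(p^{k/r})$ for real $r$, the same for every
real exponent if $r=\infty$, and $n_k=O(k)$ if $r=\omega$.

If $r\neq\omega$, let $d_k=n_k+1$. If $r=\omega$, let all the $d_k$ equal one
integer greater than $\limsup n_k/k$. Choose $k_0\geq 2$ such that
$d_k\leq p^{k-1}$ for $k\geq k_0$. Define a gauge by letting $w_k-w_{k-1}$ be
$1$ for $k<k_0$ and $d_k$ for $k\geq k_0$. The $w_k$ obey the same growth
bounds as the $n_k$, so $\kappa$ is of class $r$. Also $w_k>n_k$ for large
$k$, so $\kappa(s)\leq u(s)$ for all $s$ beyond some $s_0$.

Write $t=\sum t_i$. Some $t_i$ is at most $t/s$, so the left side of
\eqref{scale} is at least $m+u(s)$. This settles the case $s\geq s_0$. Since
$s\geq 2$, the left side is also at least
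\[m+\max\big(v(t)-\log_pt,\ m-2\log_pt\big).\]
As $v(t)-\log_pt\to\infty$, the maximum exceeds $\kappa(s_0)$ for all $t$ once
$m$ is large.
\end{proof}

Given a gauge, define $\theta:\N\to\N$ by
\[\theta(j)=j+w_{k+1}-w_k\qquad\text{for } w_k\leq j<w_{k+1}.\]
The difference $\theta(j)-j$ is positive and non-decreasing. Hence $\theta$ is
strictly increasing, $\theta^k(i+j)\geq\theta^k(i)+j$, and
\begin{equation}\label{super}
\theta^{k+l}(i+j)\geq\theta^k(i+\theta^l(j))\geq\theta^k(i)+\theta^l(j).
\end{equation}
Moreover, $\theta(w_k)=w_{k+1}$ and $\kappa(\theta(j))=\kappa(j)+1$. In
particular,
\begin{equation}\label{kappa}
\theta^k(j)\geq n\quad\text{implies}\quad k+\kappa(j)\geq\kappa(n).
\end{equation}

Let $U$ be a pro-$p$ loop. Its completed loop ring $\Zp[[U]]$ is the inverse
limit of the rings $(\Z/p^k)Q$ over the finite quotients $Q$. Continuous
functions on $U$ extend to continuous linear forms on it. Let $\ag^j$ be the
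closure of $I^j$ in $\Zp[[U]]$ and put
\[J_n=\sum_{\theta^k(j)\geq n}p^k\ag^j.\]
These are closed ideals that tend to zero, and $J_0=\Zp[[U]]$. By the
definition and \eqref{super},
\[\ag^n\subseteq J_n,\qquad p^kJ_n\subseteq J_{\theta^k(n)},\qquad
J_aJ_b\subseteq J_{a+b}.\]

\begin{lem}\label{K}
Put $K_k=\sum_{i=0}^kp^{k-i}\ag^{p^i}$. Then $\pi^k(x)-1\in K_k$ for all
$x\in U$. Also $K_k\subseteq J_{w_k}$ and $K_1\subseteq J_2$.
\end{lem}

\begin{proof}
Both $pK_k$ and any product of $p$ elements of $K_k$ lie in $K_{k+1}$. The
first assertion follows by induction from
\[x^p-1=\sum_{j=1}^p\binom{p}{j}(\lambda_x-1)^j(1).\]
For the others, note that $\theta^{k-i}(p^i)\geq\theta^{k-i}(w_i)=w_k$ and
$\theta(1)\geq 2$.
\end{proof}

\section{Construction of the coordinates.}\label{s:coord}

Here we prove the ``if'' part of Theorem~\ref{main}. Let $L$ be finitely
generated and let $v(n)=\lfloor\log_pf(n)\rfloor$ be of class $r$. Write
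$P_m=M_{p^m}$ and $P_\infty=\{1\}$, so that $D_n\subseteq P_{v(n)}$. Take the
gauge that Lemma~\ref{gauge} provides for $v$.

\begin{lem}\label{estimate}
For all sufficiently large $m$ the following holds.
\begin{itemize}
\item[(a)] If $h$ is an absorbing polynomial in $s\geq 2$ variables, then
\[h(P_m,\ldots,P_m)\subseteq P_{m+\kappa(s)}.\]
\item[(b)] The loop $P_m/P_{m+2}$ is an abelian group, and its subgroup of
$p$th powers is $P_{m+1}/P_{m+2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c:\N^s\to L$, with $s\geq2$, be adapted with weights $n_i$, and suppose
that $c(e)=1$ whenever some $e_i=0$. We show first that
\begin{equation}\label{small}
c(e)\in P_{m+\kappa(s)}\qquad\text{if } n_ip^{\ord e_i}\geq p^m
\text{ for all } i.
\end{equation}
Consider a factor $h_\alpha^{\binom{e}{\alpha}}$ from Lemma~\ref{petresco}; we
may assume that all $\alpha_i\geq 1$. Put $t_i=\alpha_in_i$. Then
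$h_\alpha\in P_{v(t_1+\ldots+t_s)}$ and
\[\ord\binom{e_i}{\alpha_i}\geq(\ord e_i-\ord\alpha_i)^+\geq(m-\log_pt_i)^+.\]
By \eqref{power} and \eqref{scale} the factor lies in $P_{m+\kappa(s)}$, as
required.

Taking $c(e)=h(y_1^{e_1},\ldots,y_s^{e_s})$ we obtain (a) in the case when the
arguments are among the generators of $P_m$ given by
Proposition~\ref{jennings}. By continuity it remains to consider arguments
that are words in these generators. Write the $s$ words in disjoint sets of
variables and substitute them into $h$. The resulting polynomial $q$ equals
$1$ whenever all the variables in one of the $s$ sets do. By
Lemma~\ref{factor} with $q'=1$, it is a product of absorbing polynomials in at
least $s$ variables each. Since $\kappa$ is non-decreasing, (a) follows.

Applied to the commutator and the associator, (a) shows that $P_m/P_{m+2}$ is
an abelian group. Let $y\in D_n$ with $np^k\geq p^m$, and apply \eqref{small}
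to $(y^{e_1}y^{e_2})\backslash y^{e_1+e_2}$. We see that $e\mapsto y^e$ is a
homomorphism from $p^k\N$ to $P_m/P_{m+2}$. Therefore the $p$th powers in this
group are generated by the elements $y^{p^{k+1}}$. These are all the
generators of $P_{m+1}$, except the elements of $D_n$ with $n\geq p^{m+1}$.
The latter lie in $P_{m+2}$ for large $m$, since $v(n)-\log_pn\to\infty$.
\end{proof}

By (b), for large $m$ the finite groups $P_m/P_{m+1}$ are elementary abelian,
and $\pi$ maps each of them homomorphically onto the next one. So their
dimensions are eventually equal to some $d$. Fix $m$ beyond this point and put
\[U=P_m,\qquad U_k=P_{m+k}.\]
We work in $\Zp[[U]]$.

Every coset of $U_{j+1}$ in $U_j$ meets $\pi^j(U)$. Hence an element of $U_k$
is a limit of products $(\ldots(x_kx_{k+1})\ldots)x_j$ with
$x_i\in\pi^i(U)$, and Lemma~\ref{K} gives $U_k\subseteq 1+K_k$. As
$w_{\kappa(s)}>s$, Lemma~\ref{estimate} now yields
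\begin{equation}\label{deep}
h(U,\ldots,U)\subseteq 1+J_{s+1}
\end{equation}
for every absorbing polynomial $h$ on $L$ in $s\geq 2$ variables.

Choose $g_1,\ldots,g_d\in U$ that lift a basis of $U/U_1$. For
$e,\alpha\in\N^d$ put
\[\psi(e)=\lambda_{g_1}^{e_1}\cdots\lambda_{g_d}^{e_d}(1),\qquad
b^\alpha=\Delta^\alpha\psi.\]
Thus $b^\alpha$ is the ordered product, bracketed from the right, in which
$b_i=g_i-1$ occurs $\alpha_i$ times.

\begin{lem}\label{span}
The ideal $J_n$ is the closed span of the elements $p^kb^\alpha$ with
$\theta^k(|\alpha|)\geq n$.
\end{lem}

\begin{proof}
Write $x\in U$ as $\psi(e)u$ with $u\in U_1$. Since $u-1\in K_1\subseteq J_2$,
we have $x-1\equiv\sum e_ib_i$ modulo $J_2$. So, modulo $J_{s+1}$, the ideal
$\ag^s$ is spanned by products of $s$ elements $b_i$. By
Lemma~\ref{rearrange} and \eqref{deep}, each such product is congruent modulo
$J_{s+1}$ to some $b^\alpha$. Multiplying by $p^k$ we get
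\[p^k\ag^s\subseteq\sum_{|\alpha|=s}\Zp\,p^kb^\alpha+J_{\theta^k(s)+1};\]
this is also true for $s=0$. Hence the given elements span $J_n$ modulo
$J_{n+1}$, for every $n$. The lemma follows by iteration.
\end{proof}

By \eqref{power}, $\psi$ induces maps $(\Z/p^k)^d\to U/U_k$. They are
surjective, since by Lemma~\ref{span} with $n=0$ the points $\psi(e)$ span
$\Fp[U/U_k]$. Both sets have $p^{kd}$ elements. Therefore $\psi$ extends to a
homeomorphism $\Zp^d\to U$. Let $\xi:U\to\Zp$ be a component of its inverse.
Then $\xi(b^\alpha)=0$ unless $|\alpha|=1$, so Lemma~\ref{span} and
\eqref{kappa} give
\begin{equation}\label{xi}
\ord\xi(u)\geq\kappa(n)-2\qquad\text{for } u\in J_n.
\end{equation}

Choose a representative $a$ for each coset of $U$ in $L$ and take
$e\mapsto a\psi(e)$ as a chart. Let $*$ be one of the three loop operations,
and let $a,a',a''$ be representatives with $aU*a'U=a''U$. The polynomial
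\[R(x,y)=a''\backslash\big((ax)*(a'y)\big)\]
maps $U\times U$ to $U$. We have to show that $\xi(R(\psi(e),\psi(e')))$ is a
$C^r$ function of $(e,e')$.

A Mahler coefficient of degree $n$ of this function has the form
$\xi(\partial_{[n]}q(x))$, where
\[q(x)=R\big(\lambda_{x_1}\cdots\lambda_{x_j}(1),\
\lambda_{x_{j+1}}\cdots\lambda_{x_n}(1)\big)\]
and each $x_i$ is one of $g_1,\ldots,g_d$. Apply \eqref{cover}, taking for
$q'$ the constant $R(1,1)\in U$. For $|V|=1$ we have $h_V(x)\in U$, since $U$
is normal. Together with \eqref{deep} this gives $h_V(x)-1\in J_{|V|}$ for all
$V$. Only $A=\emptyset$ contributes to the sum, so
$\partial_{[n]}q(x)\in J_n$. By \eqref{xi} the coefficient has order at least
$\kappa(n)-2$. Since $\kappa$ is of class $r$, we conclude that $L$ is a $C^r$
loop.

\section{The dimension function of a smooth loop.}\label{s:smooth}

In this section and the next one, $L$ is a pro-$p$ loop of class $C^r$ and of
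dimension $d$.

\begin{lem}\label{isometric}
The manifold $L$ can be identified with a finite union of cosets of $\Zp^d$ in
$\Qp^d$ in such a way that the unit is the origin and every translation maps
each of these cosets isometrically onto one of them.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of derivatives at $1$ of the elements of $\Mlt L$
that fix $1$. We show that $\Gamma$ is bounded.

First, all eigenvalues of its elements have absolute value $1$. Otherwise,
after passing to an inverse, the derivative $A$ of some $g$ has an eigenvalue
of absolute value greater than $1$. Take a chart centred at $1$, an
$A$-invariant splitting $\Qp^d=E^+\oplus E^-$ with $E^+\neq 0$, and an
ultrametric norm with $|x|=\max(|x^+|,|x^-|)$, such that $A$ expands $E^+$ by
a factor of at least $c>1$ and does not expand $E^-$. If $x\neq0$ is small and
$|x|=|x^+|$, then $g(x)=Ax+o(|x|)$ satisfies $|g(x)|=|g(x)^+|\geq c|x|$. So
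there are points arbitrarily close to $1$ whose orbits leave a fixed
neighbourhood of $1$. This is impossible, as $g$ preserves every open normal
subloop.

Next, the stabilizer of $1$ is generated by the maps
$\lambda_{xy}^{-1}\lambda_x\lambda_y$, $\rho_{xy}^{-1}\rho_y\rho_x$ and
$\lambda_x^{-1}\rho_x$ \cite{Bruck}. So $\Gamma$ has a compact symmetric set
of generators, and we can argue as in \cite{Parreau}. Over a finite extension
of $\Qp$, put $\Gamma$ in block triangular form with absolutely irreducible
diagonal blocks. On each block the traces are integral and, by Burnside's
theorem, $\Gamma$ spans the whole matrix algebra. Hence the diagonal blocks
are bounded, and we may take them to be integral. After rescaling the blocks
of the basis, all the generators become integral.

It follows that $\Gamma$ preserves a lattice in the tangent space at $1$.
Moving it by the $\lambda_x$ we get a locally constant field of lattices on
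$L$, invariant under $\Mlt L$. Cut $L$ into finitely many charts in which this
lattice is $\Zp^d$, and place them disjointly in $\Qp^d$ with the unit at the
origin. The derivatives of all translations now lie in $GL_d(\Zp)$. By strict
differentiability and compactness, the translations are isometric on all balls
of some small radius. An isometry between two balls of equal radius is
surjective. Finally, rescale so that this radius is $1$.
\end{proof}

In these coordinates the balls of radius $p^{-k}$, where $k\geq 0$, are the
cosets of an open normal subloop $B_k$. We postpone the proof of
Theorem~\ref{functions} to the next section and first deduce the remaining
statements from it.

\begin{prop}\label{closed}
The loop $L$ has finite rank. For every closed subloop $H$ there is a sequence
of non-negative integers $v(n)$, of class $r$, such that
\[H\cap D_n\subseteq\pi^{v(n)}(H).\]
\end{prop}

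\begin{proof}
At the unit, the derivative of the multiplication is addition, and the
derivative of $\pi$ is multiplication by $p$. So there is $k_0$ such that for
$k\geq k_0$ the loop $B_k/B_{k+1}$ is the additive group
$p^k\Zp^d/p^{k+1}\Zp^d=\Fp^d$, the map $\pi$ divides distances on $B_k$ by
$p$, and the induced map $B_k/B_{k+1}\to B_{k+1}/B_{k+2}$ is the identity of
$\Fp^d$.

Put $H_k=H\cap B_k$. The $H_k/H_{k+1}$ with $k\geq k_0$ form an increasing
chain of subspaces of $\Fp^d$. Hence $H$ is generated by representatives of
$H/H_{k_0}$ and at most $d$ further elements. This bounds the rank.

The chain is constant from some $k_1$ on. For $k\geq k_1$ the map $\pi$
induces injections $H_k/H_{k+j}\to H_{k+1}/H_{k+j+1}$ between finite sets of
the same size. By compactness $\pi(H_k)=H_{k+1}$, and so
$H_k\subseteq\pi^{k-k_1}(H)$. Finally, Theorem~\ref{functions}, applied to the
coordinate functions, shows that $D_n\subseteq B_{v'(n)}$ for a sequence of
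non-negative integers $v'$ of class $r$. Take $v=(v'-k_1)^+$.
\end{proof}

By \eqref{power} we have $\pi^k(H)\subseteq M_{p^k}(H)$, and clearly
$D_n(H,\Z)\subseteq H\cap D_n$. So every closed subloop $H$ is finitely
generated, and its dimension function is at least $p^{v(n)}$. For $H=L$ this
completes the proof of Theorem~\ref{main}. For arbitrary $H$ it shows that $H$
is a $C^r$ loop.

A continuous homomorphism $\chi$ carries $I^n$ into $I^n$, so
$v_{\phi\circ\chi}\geq v_\phi$. By Theorem~\ref{functions} it pulls back $C^r$
functions to $C^r$ functions, and is therefore of class $C^r$. This proves
Corollary~\ref{cartan}.

Theorem~\ref{local} follows from Theorem~\ref{main} once we know that, in a
$C^r$ chart centred at the unit of a topological loop, a small ball $B$ about
the origin is a pro-$p$ subloop. For $B$ small, the function $xy-x-y$ on
$B\times B$ vanishes at the origin and has Lipschitz constant at most $1/p$.
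So the translations by elements of $B$ are isometries of $B$ onto itself.
Hence $B$ is a subloop, and the smaller balls $B_k=p^k\Zp^d$ are normal in it.
Every $g\in\Mlt B$ satisfies
\[g(z+p^ku)\equiv g(z)+p^ku \bmod p^{k+1}\qquad (u\in\Zp^d).\]
Therefore the kernel of $\Mlt(B/B_{k+1})\to\Mlt(B/B_k)$ has exponent dividing
$p$, and $B$ is pro-$p$.

\section{Proof of Theorem~\ref{functions}.}\label{s:proof}

We may assume that $\phi$ takes values in $\Zp$ and satisfies one of the two
conditions of the theorem. Use the coordinates of Lemma~\ref{isometric}.
Choose a sequence $v$ as in Lemma~\ref{gauge} such that, on each pair of unit
balls, the Mahler coefficients of degree $\geq n$ of the multiplication have
order at least $v(n)$. If $\phi$ is assumed to be $C^r$, we require the same
of $\phi$. If $v_\phi$ is assumed to be of class $r$, we require
$v\leq v_\phi$. Fix a gauge and a large $m$ as in that lemma.

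Parametrize each ball $B$ of radius $p^{-m}$ by $x\mapsto b+p^mx$, with
$x\in\Zp^d$. The multiplication $B\times B'\to BB'$ becomes a map
$\mu:\Zp^{2d}\to\Zp^d$. Its Mahler coefficients satisfy
\begin{equation}\label{mu}
\mu_\gamma\in p^{\kappa(|\gamma|)}\Zp^d\qquad\text{for } |\gamma|\geq 2.
\end{equation}
Indeed, $p^m\mu_\gamma$ is a difference of order $|\gamma|$, with steps $p^m$,
of the original multiplication. In terms of the difference operator $\Delta$
with step $1$, the operator with step $p^m$ is
$\sum_{t\geq 1}\binom{p^m}{t}\Delta^t$, and
$\ord\binom{p^m}{t}\geq(m-\log_pt)^+$. So \eqref{mu} follows from
\eqref{scale}. If $\phi$ is $C^r$, the same argument shows that its Mahler
coefficients of degree $j$ in the new charts have order at least
$\kappa(j)-2$; for $j\leq 1$ this is trivial.

As a module, $\Zp[[L]]$ is the direct sum over the balls $B$ of copies of
\[\Zp[[\Zp^d]]=\Zp[[T_1,\ldots,T_d]].\]
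Here a point $a\in\Zp^d$ corresponds to $[a]=\prod(1+T_i)^{a_i}$. We write
$T^\alpha_B$ for a monomial in the copy that belongs to $B$. The numbers
$\phi(T^\alpha_B)$ are the Mahler coefficients of $\phi$ on $B$. Let $F_n$ be
the direct sum of the ideals $J_n$ of these copies, that is, the closed span
of the $p^kT^\alpha_B$ with $\theta^k(|\alpha|)\geq n$. It is open in
$\Zp[[L]]$. For real $t$ we put $F_t=F_{\lceil t\rceil}$.

\begin{lem}\label{product}
For each pair of balls $B,B'$ there are linear forms $\ell_1,\ldots,\ell_d$
and $\ell'_1,\ldots,\ell'_d$ in the $T_i$, each family a basis modulo $p$,
such that
\[T_B^\alpha\cdot T_{B'}^\beta\equiv(\ell^\alpha\ell'^\beta)_{BB'}
\bmod F_{|\alpha|+|\beta|+1}\]
for all $\alpha$ and $\beta$. Moreover, $F_aF_b\subseteq F_{a+b}$.
\end{lem}

\begin{proof}
Write $(\alpha,\beta)$ as a sum of $n$ basis vectors of $\Zp^{2d}$, and for
$S\subseteq[n]$ let $\gamma(S)$ be the corresponding partial sum. The product
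in question is $\partial_{[n]}$ of the cube
\[S\mapsto[\mu(\gamma(S))]=\prod_{V\subseteq S}[\mu_{\gamma(V)}]\]
in the abelian group $\Zp^d$. By \eqref{leibniz} it equals
\[[\mu_0]\sum_\C\prod_{V\in\C}\big([\mu_{\gamma(V)}]-1\big),\]
where $\C$ runs over the coverings of $[n]$ by non-empty sets. For
$|V|\geq 2$ the factor lies in $J_{|V|+1}$, by \eqref{mu} and Lemma~\ref{K}.
So only the covering by singletons contributes modulo $J_{n+1}$. Since
$[a]-1\equiv\sum a_iT_i$ modulo $J_2$, we obtain the required congruence, the
coefficients of the linear forms being the $\mu_\gamma$ with $|\gamma|=1$.
Modulo $p$ the map $\mu$ is affine, by \eqref{mu}, and bijective in each
argument. So both families are bases.

It follows that $p^kT_B^\alpha\cdot p^lT_{B'}^\beta$ lies in
$F_{\theta^{k+l}(|\alpha|+|\beta|)}$, and the last assertion is a consequence
of \eqref{super}.
\end{proof}

\begin{lem}\label{unipotent}
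There is $N\geq1$ such that, for all $n$, any $N$ successive left or right
multiplications by elements of $I$ send $F_n$ into $F_{n+1}$.
\end{lem}

\begin{proof}
The space $F_n/F_{n+1}$ is the direct sum, over all $B$ and all pairs $(k,j)$
with $\theta^k(j)=n$, of the spaces of forms of degree $j$ over $\Fp$. Let
$\Omega$ be the wreath product of $GL_d(\Fp)$ with the symmetric group on the
set of balls. It acts on all the $F_n/F_{n+1}$, and it acts faithfully on
$F_0/F_1\oplus F_1/F_2$.

A point of $B$ is congruent to $T_B^0$ modulo $F_1$. So, by
Lemma~\ref{product}, each translation acts on all the $F_n/F_{n+1}$ through
one and the same element of $\Omega$. The subgroup $\Omega_0$ that these
elements generate is a $p$-group: since $F_2$ is open, the action of $\Mlt L$
on $F_0/F_2$ factors through $\Mlt Q$ for a finite quotient $Q$.
Multiplication by an element of $I$ acts as an element of the augmentation
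ideal of $\Fp\Omega_0$, and this ideal is nilpotent.
\end{proof}

\begin{lem}\label{trees}
There is $c>0$ such that $I^n\subseteq F_{cn}$ for all large $n$.
\end{lem}

\begin{proof}
Put $K=2^N$, $C=NK$ and $c=1/(K+2C)$. We prove by induction that a product $u$
of $n\geq K$ elements of $I$ lies in $F_{c(n+C)}$. Such a product is obtained
from one of its factors by at least $N$ successive multiplications, so it lies
in $F_1$. This is enough if $n\leq K+C$.

Let $n>K+C$ and look at the outermost multiplication in $u$. If one of its two
sides has fewer than $K$ factors, remove that side and repeat with the other.
Suppose that this can be done $N$ times. What remains has $n'$ factors, where
$n>n'\geq n-C>K$. By induction and Lemma~\ref{unipotent},
\[u\in F_{c(n'+C)+1}\subseteq F_{cn+1}\subseteq F_{c(n+C)}.\]
Otherwise we reach a product of two sides with $n_1,n_2\geq K$ factors, where
$n_1+n_2\geq n-C$. By induction and Lemma~\ref{product},
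\[u\in F_{c(n_1+n_2+2C)}\subseteq F_{c(n+C)}.\qedhere\]
\end{proof}

We can now finish the proof. Suppose that $\phi$ is $C^r$. Then
$\ord\phi(T_B^\alpha)\geq\kappa(|\alpha|)-2$, so by \eqref{kappa} the values
of $\phi$ on $F_n$ have order at least $\kappa(n)-2$. Lemma~\ref{trees} gives
\[v_\phi(n)\geq\kappa(\lceil cn\rceil)-2\]
for large $n$, and the right side is of class $r$.

Conversely, suppose that $v_\phi$ is of class $r$. By the choice of the gauge,
$v_\phi(j)\geq\kappa(j)-C'$ for all $j\geq 0$ and some constant $C'$. The
monomials of degree one in the ball $B_m$ belong to $I$. By
Lemma~\ref{product}, their products with the monomials of degree $j$ in $B$
span the forms of degree $j+1$ in $B$ modulo $F_{j+2}$. By induction,
$T_B^\alpha\in I^{|\alpha|}+F_{|\alpha|+1}$, and hence
\[p^kT_B^\alpha\in p^kI^{|\alpha|}+F_{\theta^k(|\alpha|)+1}.\]
Iterating, we see that $F_n$ lies in the closure of the sum of the $p^kI^j$
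with $\theta^k(j)\geq n$. Now \eqref{kappa} gives
\[\ord\phi(T_B^\alpha)\geq\kappa(|\alpha|)-C',\]
so $\phi$ is of class $C^r$.

\section{Moufang loops.}

For Moufang loops the asymptotic condition of Theorem~\ref{main} can be
replaced by a finite one. The proof reduces to Lazard's theorem by way of
groups with triality \cite{Doro,HN}. The dimension series of such groups were
used in \cite{GSZ} for the restricted Burnside problem.

\begin{thm}\label{moufang}
For a finitely generated pro-$p$ Moufang loop $L$ the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $L$ is analytic;
\item[(ii)] $L$ is of class $C^1$;
\item[(iii)] $L$ has finite rank;
\item[(iv)] $M_n=M_{n+2}$ for some $n$;
\item[(v)] $f(n)>n$ for two consecutive values of $n$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), which implies (iii) by Corollary~\ref{cartan}. The
map $x\mapsto x-1$ shows that $M_n/M_{2n}$ is an elementary abelian group. If
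its dimension is bounded, then (iv) holds. Since $D_{n+1}\subseteq
D_n\subseteq M_n$, condition (iv) implies (v). These implications do not use
the Moufang identity. It remains to deduce (i) from (v).

We recall the triality construction. The triples
$t_a=(\lambda_a,\rho_a,(\lambda_a\rho_a)^{-1})$ preserve the set
\[\{(x,y,z)\in L^3: (xy)z=1\}.\]
So do the cyclic shifts of the coordinates and the involution
$\sigma(x,y,z)=(y^{-1},x^{-1},z^{-1})$, which together define an action of
$S_3$. We have $t_a^\sigma=t_a^{-1}$. Let $G(L)\subseteq(\Mlt L)^3$ be
generated by the $S_3$-conjugates of all the $t_a$. Among the bijections of
the above set that have the form $(x,y,z)\mapsto(\alpha y,\beta x,\gamma z)$,
the only one that fixes all the triples with $z=a^{-1}$ is $t_a\sigma$. Hence,
for $g=(g_1,g_2,g_3)\in G(L)$,
\begin{equation}\label{triality}
g\,t_a\,(g^\sigma)^{-1}=t_b,\qquad\text{where } b^{-1}=g_3(a^{-1}).
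\end{equation}
Take $a=y$, and for $g$ the conjugate of $t_x$ with $g_3=\rho_x^{-1}$. This
expresses $t_{xy}$ as a fixed word in the $S_3$-conjugates of $t_x$ and $t_y$.

Let $G$ be the inverse limit of the groups $G(Q)$ over the finite quotients of
$L$. By the last remark it is a finitely generated pro-$p$ group. Write $G_n$
for $M_n(G)$. If $q$ is a product of $n$ distinct variables, the same remark
and Lemma~\ref{adapted} show that the cube $S\mapsto t_{q(x_S)}$ in $G$ is
adapted, with all weights equal to $1$. So the linear extension of
$x\mapsto t_x$ respects the powers of the augmentation ideals. By continuity,
$t_x\in G_n$ whenever $x\in M_n$.

Let $\g_j$ be the image in $G_j/G_{j+1}$ of the $j$th term $\gamma_j$ of the
lower central series of $G(L)$. Then $\g_{j+1}=[\g_j,\g_1]$. If
$g\in\gamma_j$, then $g_3-1$ lies in the $j$th power of the augmentation ideal
of $\Z[\Mlt L]$, and hence $g_3(1)\in D_j$. By \eqref{triality},
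$g(g^\sigma)^{-1}=t_b$ with $b\in D_j$. If $f(j)>j$, we get $t_b\in G_{j+1}$.
In that case $\sigma$, and therefore all of $S_3$, acts trivially on $\g_j$.

By (v) this happens for $j=n$ and $j=n+1$. The space $\g_1$ is spanned by
elements $w-w^\tau$ with $\tau\in S_3$, since by \eqref{triality} every $t_b$
has the form $g(g^\sigma)^{-1}$. For $u\in\g_n$,
\[[u,w-w^\tau]=[u,w]-[u,w]^\tau=0.\]
So $\g_j=0$ for $j>n$. It follows that $G_j=G_{j+1}$ for $j>n$ prime to $p$,
and $G$ is analytic by Lazard's theorem; see \cite[Chapter 11]{DDMS}.

The map $x\mapsto t_x$ is a homeomorphism of $L$ onto the orbit of $1$ under
the analytic action \eqref{triality} of $G$ on itself. As $G$ is compact, this
orbit is an analytic submanifold \cite[Part II, Chapter IV]{Serre}. On it, the
multiplication and the inversion of $L$ are restrictions of analytic maps, and
the divisions are expressed through these two operations.
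\end{proof}

\section{Miscellaneous remarks.}

\subsection*{1.}
Every degree of smoothness occurs. Let $g(y)=\sum_{n\geq 2}a_n\binom{y}{n}$ be
a continuous function $\Zp\to\Zp$, and let $L_g$ be the set $\Zp^2$ with the
product
\[(x,z)(x',z')=(x+x',\ z+z'+xg(x')).\]
This is a pro-$p$ loop. It is a central extension of $\Zp$ by $\Zp$, so its
closed subloops are generated by two elements. We claim that {\em $L_g$ admits
the structure of a $C^r$ loop if and only if $g$ is of class $C^r$.}

One direction is evident. For the other, put $t=(1,0)$. The associator
\[\big(t(t\,t^e)\big)\backslash\big((tt)t^e\big)=\big(0,\ g(e)-g(e+1)\big)
=\Big(0,\ -\sum_j a_{j+1}\binom{e}{j}\Big)\]
is an adapted function of $e$, with weight $1$. By Lemma~\ref{petresco},
$(0,a_{j+1})\in D_j$. Proposition~\ref{closed}, applied to $H=0\times\Zp$,
shows that the sequence $\ord a_j$ is of class $r$.

Thus for each real $r\geq 1$ there is a $C^r$ loop that is of no higher class,
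and there are $C^\infty$ loops that are not analytic. If $g$ is not $C^1$,
then $L_g$ satisfies conditions (iii)--(v) of Theorem~\ref{moufang} and has no
$C^1$ structure.

\subsection*{2.}
A pro-$p$ loop $L'$ that is a continuous homomorphic image of a pro-$p$ loop
$L$ of class $C^r$ is itself of class $C^r$. To see this, repeat
Sections~\ref{s:jennings} and~\ref{s:coord} for $L'$, using the images of the
$D_n(L,\Z)$ in place of the $D_n(L',\Z)$. Formula \eqref{absorb} and the
applications of Lemma~\ref{petresco} remain valid, since the polynomials and
the maps involved lift to $L$.

\subsection*{3.}
The Taylor series at the unit of the multiplication of a $C^\infty$ loop is a
formal loop, and so it determines a Sabinin algebra \cite{MP2}. By
Theorem~\ref{main} and Corollary~\ref{cartan}, every finitely generated
pro-$p$ loop whose dimension function grows faster than any polynomial has a
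finite-dimensional Sabinin algebra over $\Qp$, functorial for continuous
homomorphisms. It generalizes the Lie algebra of a $p$-adic Lie group, whereas
the graded Sabinin algebra of \cite{MP} generalizes the Lie algebra of the
lower central series.

\subsection*{4.}
Our methods depend on finite quotients and say nothing about real Lie loops.
The restriction $r\geq 1$ is natural, since $f(n)\geq n$ for every pro-$p$
loop. We do not know whether Theorem~\ref{moufang} holds for Bol loops.

{\small \begin{thebibliography}{99}

\bibitem{AM} E.\ Aichinger and N.\ Mudrinski,
{\em Some applications of higher commutators in Mal'cev algebras},
Algebra Universalis {\bf 63} (2010), 367--403.

\bibitem{Amice} Y.\ Amice, {\em Interpolation $p$-adique},
Bull.\ Soc.\ Math.\ France {\bf 92} (1964), 117--180.

\bibitem{BK} R.\ B\"odi and L.\ Kramer,
{\em Differentiability of continuous homomorphisms between smooth loops},
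Results Math.\ {\bf 25} (1994), 13--19.

\bibitem{Bruck} R.\ H.\ Bruck, A survey of binary systems, Springer, 1958.

\bibitem{Cas1} R.\ Caserta, {\em Loops of Lie type: a $p$-adic example},
arXiv:1705.04121.

\bibitem{Cas2} R.\ Caserta, {\em Profinite and $p$-adic analytic Bruck loops
as symmetric sections of congruence subgroups}, arXiv:2611.41010.

\bibitem{DDMS} J.\ D.\ Dixon, M.\ P.\ F.\ du Sautoy, A.\ Mann and D.\ Segal,
Analytic pro-$p$ groups, 2nd edition, Cambridge University Press, 1999.

\bibitem{Doro} S.\ Doro, {\em Simple Moufang loops},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 83} (1978), 377--392.

\bibitem{Gl} H.\ Gl\"ockner, {\em Exponential laws for ultrametric partially
differentiable functions and applications}, arXiv:1209.1384.

\bibitem{GT} B.\ Green and T.\ Tao,
{\em The quantitative behaviour of polynomial orbits on nilmanifolds},
Ann.\ of Math.\ {\bf 175} (2012), 465--540.

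\bibitem{GSZ} A.\ Grishkov, L.\ Sabinina and E.\ Zelmanov,
{\em The restricted Burnside problem for Moufang loops}, arXiv:2005.11824.

\bibitem{HN} J.\ I.\ Hall and G.\ P.\ Nagy,
{\em On Moufang 3-nets and groups with triality},
Acta Sci.\ Math.\ (Szeged) {\bf 67} (2001), 675--685.

\bibitem{HP} W.\ Herfort and P.\ Plaumann, {\em Boolean and profinite loops},
Topology Proc.\ {\bf 37} (2011), 233--237.

\bibitem{HS} K.\ H.\ Hofmann and K.\ Strambach,
{\em Topological and analytic loops},
in: Quasigroups and loops: theory and applications, Heldermann, Berlin, 1990.

\bibitem{Jennings} S.\ A.\ Jennings,
{\em The structure of the group ring of a $p$-group over a modular field},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 50} (1941), 175--185.

\bibitem{Lazard} M.\ Lazard, {\em Groupes analytiques $p$-adiques},
Publ.\ Math.\ IH\'ES {\bf 26} (1965).

\bibitem{LM} A.\ Lubotzky and A.\ Mann,
{\em Powerful $p$-groups. II. $p$-adic analytic groups},
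J.\ Algebra {\bf 105} (1987), 506--515.

\bibitem{Mos} J.\ Mostovoy, {\em Nilpotency and dimension series for loops},
arXiv:math/0510161.

\bibitem{MP} J.\ Mostovoy and J.\ M.\ P\'erez-Izquierdo,
{\em Dimension filtration on loops},
Israel J.\ Math.\ {\bf 158} (2007), 105--118.

\bibitem{MP2} J.\ Mostovoy and J.\ M.\ P\'erez-Izquierdo,
{\em Formal multiplications, bialgebras of distributions and nonassociative
Lie theory}, Transform.\ Groups {\bf 15} (2010), 625--653.

\bibitem{Nagel} E.\ Nagel,
{\em Fractional non-Archimedean calculus in many variables},
$p$-Adic Numbers Ultrametric Anal.\ Appl.\ {\bf 5} (2013), 22--64.

\bibitem{Parreau} A.\ Parreau,
{\em Sous-groupes elliptiques de groupes lin\'eaires sur un corps valu\'e},
J.\ Lie Theory {\bf 13} (2003), 271--278.

\bibitem{SS} \v{Z}.\ Semani\v{s}inov\'a and D.\ Stanovsk\'y,
{\em Three concepts of nilpotence in loops}, arXiv:2207.13490.

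\bibitem{Serre} J.-P.\ Serre, Lie algebras and Lie groups,
Lecture Notes in Math.\ 1500, Springer, 1992.

\end{thebibliography}}
\end{document}
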